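\documentclass[onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\bj}{\mathbf j}
\newcommand{\pt}{\partial_\theta}
\begin{document}

\title{Exponentially long-lived spiraling elliptic breathers in saturable media with linear anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiraling elliptic breathers in saturable media with anisotropic diffraction have been described by Gaussian trial functions and by simulations. We prove that the full nonlinear Schr\"odinger equation supports them over exponentially long distances. For the response $I/(1+I)$, a fixed small ellipticity and a large power $P$, the breather is periodic up to an exponentially small error over the distance $\exp(c\sqrt{P/\ln P})$. The proof covers a whole class of saturable responses. The limiting profile and period are given by Bessel functions, and the Gaussian approximation misses the period by a factor of order $\sqrt{\ln P}$. The threshold between rotation and libration, and the libration amplitude, are obtained without a trial function. In contrast to the Gaussian prediction, the orbital angular momentum (OAM) of these breathers never vanishes in the rotation mode, and there is a third regime in which the beam librates while its OAM keeps one sign.
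\end{abstract}

\maketitle

\section{Introduction}

Self-trapped optical beams with an elliptic spot usually owe their shape to an anisotropy of the medium. The anisotropy can be nonlinear, as in lead glass with rectangular boundaries~\cite{Rotschild}, or linear, as in birefringent crystals and nematic liquid crystals~\cite{GuoChi,Polyakov,Conti}. Desyatnikov \emph{et al.}~\cite{Desyatnikov} predicted that orbital angular momentum (OAM) can play the same role, so that an isotropic saturable medium supports spiraling elliptic solitons. Such solitons were later studied in nonlocal media~\cite{LiangGuo} and observed in lead glass~\cite{Experiment}.

Liang, Guo, Shou and Ren~\cite{Source} added linear anisotropy to the saturable model. They found that the soliton becomes a breather, which rotates when the anisotropy is weak and librates when it is strong. Nonlocal anisotropic media were treated in Ref.~\cite{Liang15}, and the beating of asymmetric beams in Ref.~\cite{Ianetz}. These analyses use Gaussian beams, with no bound on the error. In the simulation of Ref.~\cite{Source} the saturable breather does not recover its shape after a single period. A better input need not cure this, because the internal oscillations of solitons are in general damped by radiation~\cite{PKA,Yang}.

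Rigorous results are available for the circular ground state~\cite{Lin}, and for rotating states in a trapping potential, which Nenciu, Shen and Sparber~\cite{NSS} obtained by minimizing the energy at fixed power and OAM. Without a trap this minimization breaks down, since a faint and distant wave can carry the OAM at almost no cost. To our knowledge, no existence or lifetime theorem is known for spiraling elliptic beams in a homogeneous saturable medium, even an isotropic one.

In this paper we construct such beams at high power and prove that they survive for exponentially many periods. Their rotation and libration then follow from the wave equation itself. We confirm the threshold of Ref.~\cite{Source}, and revise its predictions for the period, the critical angle and the OAM.

\section{The long-lived solution for the spiraling elliptic breathers}

\subsection{Model and main result}

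We consider the dimensionless nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{lab}
i\varphi_z+\alpha_1^2\varphi_{xx}+\alpha_2^2\varphi_{yy}+f(|\varphi|^2)\varphi=0 .
\end{equation}
The response is written as $f=1-F'$, where $F\in C^2[0,\infty)$ is nondecreasing and concave, and
\begin{equation}\label{F}
F(0)=0,\quad F'(0)=1,\quad \sup_I\,(1+I)|F''(I)|<\infty,\quad \lim_{I\to\infty}\frac{IF'(I)}{F(I)}=0 .
\end{equation}
The model of Ref.~\cite{Source} is $F=\ln(1+I)$, that is, $f=I/(1+I)$. The responses $1-e^{-I}$ and $1-(1+I)^{-2}$ are also included. As in Ref.~\cite{Source} we put $X=x/\alpha_1$ and $Y=y/\alpha_2$. Then $u=e^{-iz}\varphi$ obeys
\begin{equation}\label{nls}
iu_z=\cH(u):=-\Delta u+F'(|u|^2)u .
\end{equation}

Let $(r,\theta)$ be polar coordinates in the $XY$ plane, $B_s$ the disc $r<s$, $\|\cdot\|$ the $L^2$ norm, $L=-i\pt$, and $\bj=\mathrm{Im}(\bar u\nabla u)$. A function is \emph{even} if $u(-X,-Y)=u(X,Y)$. The nonlinearity is globally Lipschitz. Hence even data with $u\in H^1$ and $Lu\in L^2$ give a global solution, continuous in this class, which conserves the power $\|u\|^2$, the OAM and the Hamiltonian~\cite{Cazenave},
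\[
M(u)=\langle u,Lu\rangle,\qquad H(u)=\int|\nabla u|^2+F(|u|^2).
\]

Let $j_{m,n}$ be the zeros of $J_m$, $\lambda=j_{0,1}^2$ and $\kappa=\lambda/\pi$. A power $P$ defines an amplitude $A$ and a radius $R$ through
\begin{equation}\label{scale}
P=A^2R^2,\qquad R^2=\kappa A^2/F(A^2).
\end{equation}
For large $P$ we have $R^2\le P\le R^6$. For $F=\ln(1+I)$ we have $R^2\sim\sqrt{2\kappa P/\ln P}$. The size and ellipticity of a profile $U$ are measured by
\[
W=\int r^2|U|^2,\qquad E=\frac1W\Big|\int(X+iY)^2|U|^2\Big|=\frac{\rho^2-1}{\rho^2+1},
\]
where $\rho\ge1$ is the ratio of the principal rms widths.

\begin{theorem}
There are $\sigma_0,c,C>0$, depending only on $F$, with the following property. For $0<\sigma\le\sigma_0$ and $P\ge P_0(\sigma)$ there exist real numbers $\nu,\omega$ and an even, compactly supported $U\in H^1$ with $\|U\|^2=P$ and $M(U)=\sigma P$, such that:

(i) If $e^{-cR^2}\le\delta\le P^{-C}$, and the input is even with $\|u(0)-U\|_{H^1}+\|L(u(0)-U)\|\le\delta^2$, then the solution of Eq.~\eqref{nls} in the whole plane satisfies
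\begin{equation}\label{main}
\big\|u(z)-e^{-i\nu z}U(r,\theta-\omega z)\big\|\le\delta^{1/12}\qquad\text{for }|z|\le\delta^{-1/12}.
\end{equation}

(ii) With the positive constants $\omega_*,W_*,q_*$ of Sec.~\ref{mode},
\begin{equation}\label{asym}
\lim_{\sigma\to0}\limsup_{P\to\infty}\left(|\omega R^2-\omega_*|+\Big|\frac W{PR^2}-W_*\Big|+\Big|\frac E{\sqrt\sigma}-\frac{q_*}{W_*}\Big|\right)=0 .
\end{equation}
\end{theorem}

For $u(0)=U$ one can take $\delta=e^{-cR^2}$. By (ii), the ellipticity stays away from zero as $P\to\infty$ at fixed small $\sigma$. Negative $\sigma$ is obtained by reflection. The rest of this section proves the theorem.

\subsection{The quadrupole mode}\label{mode}

At strong saturation the circular soliton approaches the profile $\Phi=J_0(\sqrt\lambda\,r)/[\sqrt\pi J_1(\sqrt\lambda)]$ on $B_1$, extended by zero. It has $\|\Phi\|=1$ and $W_*:=\int r^2\Phi^2=(1-2/\lambda)/3$. Its real and imaginary perturbations will be governed by
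\[
Q_+(a)=\int_{B_1}\big(|\nabla a|^2-\lambda a^2\big)+\int_{\partial B_1}a^2,\qquad Q_-(b)=\int_{B_1}\big(|\nabla b|^2-\lambda b^2\big).
\]
Here $a\in H^1(B_1)$ is even with zero angular mean, and $b\in H^1_0(B_1)$ is even and orthogonal to $\Phi$. The form $Q_-$ is coercive by the Dirichlet spectral gap. The function $\Phi'$ has no zero in $(0,1]$ and obeys the Robin condition $a_r+a=0$ at $r=1$. Thus $\lambda$ is the lowest Robin eigenvalue with angular index one. It follows that $Q_+(a)\ge3\|a\|^2$, so $Q_+$ is coercive too.

We set
\[
g_m(s)=\frac{\sqrt s\,J_m'(\sqrt s)}{J_m(\sqrt s)}=m-\sum_n\frac{2s}{j_{m,n}^2-s},\qquad
\mathcal D_m(\omega)=g_m(\lambda+m\omega)+g_m(\lambda-m\omega)+2 .
\]

\begin{lemma}\label{quad}
The minimum of $Q_+(a)+Q_-(b)$ under the constraint $2\int a\,\pt b=1$ is the first positive zero $\omega_*$ of $\mathcal D_2$. Up to rotation, the only minimizer is
\[
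a_*=c_*(\cJ_++\cJ_-)\cos2\theta,\quad b_*=c_*(\cJ_+-\cJ_-)\sin2\theta,\quad
\cJ_\pm=\frac{J_2(\sqrt{\lambda\pm2\omega_*}\,r)}{J_2(\sqrt{\lambda\pm2\omega_*})},
\]
where $c_*>0$ is fixed by the constraint. Moreover $\lambda<2\omega_*<j_{2,1}^2-\lambda$.
\end{lemma}

\begin{proof}
The minimum $\omega>0$ is attained, by coercivity and compactness. The radial part of $b$ does not enter the constraint, so it vanishes. The function $w=a+ib=\sum w_m(r)e^{im\theta}$ solves
\begin{equation}\label{lin}
(-\Delta-\lambda)w=\omega Lw,\qquad b=a_r+a=0\ \text{ at }r=1 .
\end{equation}
Thus $w_{\pm m}\propto J_m(\sqrt{\lambda\pm m\omega}\,r)$ and $w_m(1)=\overline{w_{-m}(1)}$ for $m>0$. If this common value is zero, then $w_{-m}=0$ because $\lambda-m\omega<j_{m,1}^2$, and the Robin condition gives $w_m=0$. Otherwise the Robin condition reads $\mathcal D_m(\omega)=0$. Conversely, each positive zero of $\mathcal D_m$, with $m\ge2$ even, gives an admissible pair with $Q_++Q_-=\omega$. It remains to compare the first zeros $\omega_m$.

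On the interval $m|\omega|<j_{m,1}^2-\lambda$ the function $\mathcal D_m$ is even and concave, and tends to $-\infty$ at the ends. At $m\omega=j_{m-1,1}^2-\lambda>\lambda$ its first term equals $-m$ and its second exceeds $m$. Hence
\[
j_{m-1,1}^2-\lambda<m\omega_m<j_{m,1}^2-\lambda .
\]
Rayleigh's sum $\sum_nj_{m-1,n}^{-4}=1/[16m^2(m+1)]$~\cite{Watson} gives $\omega_m>4\sqrt{m+1}-\lambda/m>7$ for $m\ge4$. For $m=2$ we use $\sum_nj_{2,n}^{-2}=1/12$, $5.78<\lambda<5.79$ and $26.37<j_{2,1}^2<26.38$ to obtain
\[
\mathcal D_2(7)<6-\frac\lambda3-\frac{2(\lambda+14)^2}{j_{2,1}^2(j_{2,1}^2-\lambda-14)}<4.1-4.4<0 .
\]
Therefore $\omega_2<7$.
\end{proof}

Since $\cJ_\pm>0$ on $(0,1]$, the mode has a positive quadrupole moment
\[
q_*=2\int\Phi a_*\,r^2\cos2\theta>0 .
\]
The function $\eta=b_*/\Phi$ is smooth on the closed disc, and we extend it to a smooth even function on the plane. Equation~\eqref{lin} gives $\nabla\cdot(\Phi^2\nabla\eta)=\omega_*\Phi\,\pt a_*$, so that
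\begin{equation}\label{sum}
\int\Phi^2|\nabla\eta|^2=\frac{\omega_*}2,\qquad\int\Phi^2\nabla\eta\cdot\nabla(2XY)=\omega_*q_* .
\end{equation}
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{Gamma}
\Gamma_*:=\frac{2W_*}{\omega_*q_*^2}>1 .
\end{equation}
Indeed, equality would require $\cJ_+-\cJ_-\propto r^2J_0(\sqrt\lambda\,r)$, for all $r$ by analyticity, whereas $\cJ_-$ grows exponentially. The Bessel series give $\omega_*\approx6.57$, $q_*/W_*\approx1.18$ and $\Gamma_*\approx1.008$. The proofs do not use these three values.

\subsection{The limit of strong saturation}

For $u=Av(\cdot/R)$ the Hamiltonian is
\begin{equation}\label{Hscaled}
H(u)=A^2\Big[\|\nabla v\|^2+\kappa\int\frac{F(A^2|v|^2)}{F(A^2)}\Big].
\end{equation}
By Eq.~\eqref{F}, the last integrand is at most $\max(1,|v|^2)$ and tends to one wherever $v\ne0$. This leads to a free-boundary functional of the Alt--Caffarelli type~\cite{AC},
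\[
\cE(v)=\|\nabla v\|^2+\kappa\,|\{v\ne0\}|-2\lambda\|v\| .
\]
The Faber--Krahn inequality states that $|\{v\ne0\}|\,\|\nabla v\|^2\ge\pi\lambda\|v\|^2$, with equality only for first Dirichlet eigenfunctions of discs~\cite{Bandle,BZ}. Thus $\cE\ge0$, and the only even zeros of $\cE$ with unit norm are $e^{i\gamma}\Phi$.

For even $v$ we can say more, by the classical device of opening a sector~\cite{Bandle}. The function $\tilde v(r,\theta)=v(r,\theta/2)$ is single-valued and equimeasurable with $v$. Therefore
\begin{equation}\label{double}
\cE(v)=\cE(\tilde v)+\tfrac34\|r^{-1}\pt v\|^2\ge\tfrac34\|r^{-1}\pt v\|^2 .
\end{equation}

The next lemma identifies $Q_+$ as the second variation of $\cE$ without assuming that the free boundary is regular. We write $a^\circ$ for $a$ minus its angular mean. A \emph{test mode} is a real finite sum $\psi=\sum\psi_m(r)\cos(m\theta-\theta_m)$ with even indices $m\ge2$, which may repeat, where $r^{-m}\psi_m$ is entire in $r^2$ and $\psi_m'(1)+\psi_m(1)=0$.

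\begin{lemma}\label{second}
(a) For each test mode $\psi$ there is a continuous path of real even $a_t\in H^1_0(B_3)$ with $a_0=\Phi$, such that $(a_t-\Phi)/t\to\psi1_{B_1}$ in $L^2$, $\|a_t\|=1+O(t^2)$ and $\cE(a_t)=t^2Q_+(\psi)+o(t^2)$.

(b) Let real even $a_k\to\Phi$ in $H^1_0(B_3)$ and $t_k\to0$. Suppose that $\|r^{-1}\pt a_k\|=O(t_k)$ and $a_k^\circ/t_k\rightharpoonup\hat a$ in $L^2$. Then $Q_+(\hat a)\le\liminf\cE(a_k)/t_k^2$, where $Q_+=\infty$ outside $H^1(B_1)$.
\end{lemma}

\begin{proof}
For $r<1$ put $h=-\Phi\int_0^r\psi\,\Phi^{-2}dr$, so that $h\Phi'-h_r\Phi=\psi$. Since $\Phi''(1)=-\Phi'(1)$, the Robin condition cancels the residue of $\psi\Phi^{-2}$ at $r=1$. Hence $h$ continues analytically across $r=1$, and we cut it off smoothly and radially in $1<r<2$.

Let $\xi$ be the divergence-free field with $\xi_r=h$ and $\xi_\theta=-\pt^{-1}(rh)_r$, and let $p=-h_r$. Both are smooth at the origin. The operator $\xi\cdot\nabla+p$ generates a group $\cT_t$, which composes a function with an area-preserving flow and multiplies it by a smooth positive factor. This group preserves evenness and $|\{a\ne0\}|$. A change of variables gives, uniformly for $a$ near $\Phi$ in $H^1$,
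\[
\cE(\cT_ta)=\cE(a)+t\cE_1(a)+t^2\cE_2(a)+O(t^3),
\]
where $\cE_2$ is continuous in $H^1$ and
\[
\cE_1(a)=2\int S(\nabla a,\nabla a)-\int\Big(\Delta p+\frac{2\lambda p}{\|a\|}\Big)a^2,\qquad S=\mathrm{sym}\nabla\xi+p\,\mathrm{Id}.
\]
The choice of $p$ makes $S_{rr}=0$, so every term of $S(\nabla a,\nabla a)$ contains $r^{-1}\pt a$. Also, $p$ has zero angular mean. For a sequence as in (b) we can therefore pass to the limit:
\[
\frac{\cE_1(a_k)}{t_k}\to\int_{B_1}\hat a\Big[-\frac{4\Phi'}r\pt S_{r\theta}-2\Phi(\Delta+2\lambda)p\Big].
\]
Here $2S_{r\theta}=r(\xi_\theta/r)_r+h_\theta/r$, so half of the bracket equals
\[
\Phi'\Big(h_{rr}+\frac{h_r}r-\frac{h+h_{\theta\theta}}{r^2}\Big)+\Phi(\Delta+2\lambda)h_r=(-\Delta-\lambda)(h\Phi'-h_r\Phi).
\]
Consequently
\begin{equation}\label{E1}
\cE_1(a_k)/t_k\to2\int_{B_1}\hat a\,(-\Delta-\lambda)\psi .
\end{equation}

The path $a_t=\cT_t\Phi$ satisfies the hypotheses of (b) with $\hat a=\psi1_{B_1}$. The group property and $\cE_1(\Phi)=0$ give $\cE_1(a_t)=2t\cE_2(\Phi)+O(t^2)$. By Eq.~\eqref{E1}, $\cE_2(\Phi)=Q_+(\psi)$. Since $\psi\perp\Phi$, part (a) follows.

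For (b), the inequality $\cE(\cT_{-t_k}a_k)\ge0$ gives
\[
\liminf\cE(a_k)/t_k^2\ge2\int_{B_1}\hat a\,(-\Delta-\lambda)\psi-Q_+(\psi).
\]
Take for $\psi$ the partial sums of the Robin eigenfunction expansion of $\hat a$. The right side then increases to $Q_+(\hat a)$.
\end{proof}

Fix a smooth cutoff $\chi_0$ equal to one on $[0,3]$ and zero on $[4,\infty)$. Define
\begin{equation}\label{q}
\Xi=\chi_0\Big(\frac rR\Big)\frac{(X+iY)^2}{R^2},\quad q(u)=\int\Xi|u|^2,\quad
\Theta_u=\frac{\mathrm{Im}\big(\overline{q(u)}\,\Xi\big)}{|q(u)|},\quad\Omega(u)=\frac{\int\bj\cdot\nabla\Theta_u}{|q(u)|}.
\end{equation}
For scaled functions $v$ we use the same formulas with $R=1$. Imprinting the cross phase $\Theta_u$ changes the OAM according to
\begin{equation}\label{cross}
M(e^{i\tau\Theta_u}u)=M(u)+2\tau|q(u)| .
\end{equation}

Let $\mathcal V_\sigma$ be the set of minimizers of $\cE$ among even $v\in H^1_0(B_3)$ with $\|v\|=1$ and $M(v)=\sigma$.

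\begin{lemma}\label{limit}
For small $\sigma>0$ the set $\mathcal V_\sigma$ is nonempty. Choose the phase of $v\in\mathcal V_\sigma$ so that $\int v\Phi\ge0$. Then $\|\pt v\|+\int|\bj|\le C\sqrt\sigma$, and uniformly as $\sigma\to0$,
\[
\|v-\Phi\|_{H^1}\to0,\quad|\{v\ne0\}\setminus B_1|\to0,\quad|q(v)|/\sqrt\sigma\to q_*,\quad\Omega(v)\to\omega_* .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{second}(a) with $\psi=a_*$. The function $e^{it\eta}a_t/\|a_t\|$ has $M=t^2+o(t^2)$ and $\cE=\omega_*t^2+o(t^2)$. Thus the constraints can be met, the direct method gives minimizers, and they satisfy
\begin{equation}\label{upper}
\cE(v)\le(\omega_*+o(1))\sigma .
\end{equation}

Take any sequence $\sigma\to0$ and pass to subsequences. The weak limit of $v$ is a zero of $\cE$, hence equals $\Phi$. Both $\|\nabla v\|^2$ and $|\{v\ne0\}|$ are lower semicontinuous and their sum converges, so each converges. Together with convergence almost everywhere, this proves the first two limits.

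Write $v=a+ib$, so that $b\perp\Phi$. Any weak $H^1$ limit of $b/\|b\|$ vanishes outside $B_1$ and is orthogonal to $\Phi$. Hence $\liminf\|\nabla b\|^2/\|b\|^2\ge j_{1,1}^2>\lambda$. On the other hand,
\begin{equation}\label{split}
\cE(v)\ge\cE(a)+\|\nabla b\|^2-\frac{2\lambda}{1+\|a\|}\|b\|^2 .
\end{equation}
Equations~\eqref{double}, \eqref{upper} and \eqref{split} give $\|b\|_{H^1}+\|r^{-1}\pt v\|\le C\sqrt\sigma$. This also bounds $\bj=a\nabla b-b\nabla a$.

We may now assume that $a^\circ/\sqrt\sigma\rightharpoonup\hat a$ in $L^2$, together with its angular derivative. We may also assume that $b/\sqrt\sigma\to\hat b\in H^1_0(B_1)$, weakly in $H^1$ and strongly in $L^2$. The constraint $\sigma=-2\int b\,\pt a$ passes to the limit and gives $2\int\hat a\,\pt\hat b=1$. By Lemma~\ref{second}(b) and Eqs.~\eqref{upper} and \eqref{split}, $Q_+(\hat a)+Q_-(\hat b)\le\omega_*$. Lemma~\ref{quad} then shows that $(\hat a,\hat b)=(a_*,b_*)$ on $B_1$, after a rotation. Therefore $q(v)/\sqrt\sigma\to q_*$ and $\bj/\sqrt\sigma\rightharpoonup\Phi^2\nabla\eta$. The last limit follows from Eq.~\eqref{sum}.
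\end{proof}

\subsection{The profile at finite power and its tail}

Put $D=\varepsilon R^2$. We choose first a small $\varepsilon$, then a small $\sigma_0$, and finally a large $P_0(\sigma)$. The constants $C$ in this subsection depend only on $F$.

Let $U$ minimize $H$ among even functions satisfying
\begin{equation}\label{class}
u\in H^1_0(B_D),\quad\|u\|^2=P,\quad M(u)=\sigma P,\quad\int_{r>3R}|u|^2\le1 ,
\end{equation}
and put $H_0=H(U)$. The class is nonempty and weakly closed, so $U$ exists.

A propagating beam is not confined to $B_D$. To measure the OAM that distant radiation can hold, we introduce
\[
K=\big(|L|-4D\sqrt{1-\Delta}\big)_+,\qquad\cK(u)=\|K^{1/2}u\|^2 .
\]
The operator $K$ commutes with linear diffraction. It also almost annihilates fields near the axis:
\begin{equation}\label{bessel}
\|K^{1/2}w\|\le e^{-D}\quad\text{if $w$ vanishes outside $B_{2D}$ and }\|w\|^2\le2P .
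\end{equation}
To see this, use the Hankel transform. On the wave $J_m(kr)e^{im\theta}$, the operator $K$ is a multiplier of size at most $|m|$, which vanishes unless $|m|\ge4D$ and $k\le|m|/(4D)$. For these waves and $r\le2D$ we have $|J_m(kr)|\le(kr/2)^{|m|}/|m|!\le(e/4)^{|m|}$. The squared Hilbert--Schmidt norm of $K^{1/2}1_{B_{2D}}$ in the sector $m$ is thus at most $|m|^3(e/4)^{2|m|}\le e^{-3D}$. Since $P\le R^6$, Eq.~\eqref{bessel} follows.

The tails of the power, the energy and the OAM are
\[
\mu(s)=\int_{r>s}|u|^2,\quad T(s)=\int_{r>s}|\nabla u|^2+F(|u|^2),\quad\Lambda(s)=\big\||L|^{1/2}1_{r>s}u\big\|^2 .
\]
They obey two inequalities. Let $\ell(t)=\sqrt{t/F(t)}$, with $\ell(0)=1$. By Eq.~\eqref{F}, $\ell$ is nondecreasing, and
\begin{equation}\label{ell}
\ell(t)\le C(t/t')^{1/4}\ell(t')\qquad(1\le t\le t').
\end{equation}
The first inequality is
\begin{equation}\label{mu}
\mu(s)\le C\,\ell(T(s))^2\,T(s).
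\end{equation}
Indeed, let $H(w)=t$. Concavity gives $\|\min(|w|,\sqrt t)\|^2\le t^2/F(t)$. The set $|w|>\sqrt t$ has area at most $t/F(t)$, so the Faber--Krahn inequality gives the same bound for $\|(|w|-\sqrt t)_+\|^2$. Now take for $w$ the extension of $u|_{r>s}$ by inversion in the circle $r=s$. It has $H(w)\le2T(s)$, which proves Eq.~\eqref{mu}. In particular, $\mu(s)\le CT(s)$ whenever $\mu(s)\le1$ or $T(s)\le1$.

The second inequality, valid for $s\le D$ and $\|u\|^2\le2P$, is
\begin{equation}\label{Lambda}
\Lambda(s)\le CD\sqrt{\mu(s)\,[\mu(s)+T(s)]}+2\cK(u)+e^{-D}.
\end{equation}
The annulus $s<r<s+1$ contributes at most $\int r|u||\nabla u|$, taken over that annulus. The rest is at most $\langle\zeta u,|L|\zeta u\rangle$, where $\zeta$ rises linearly from 0 to 1 across the annulus. To this term we apply $|L|\le4D\sqrt{1-\Delta}+K$, and then Eq.~\eqref{bessel} to $(1-\zeta)u$.

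We call an even $u\in H^1(\mathbb R^2)$ with $Lu\in L^2$ \emph{$\delta$-optimal} if $\mu(3R)\le1$ and
\[
\big|\|u\|^2-P\big|\le\delta,\quad|M(u)-\sigma P|\le\delta,\quad H(u)\le H_0+\delta,\quad\cK(u)\le\delta .
\]
By Eq.~\eqref{bessel}, $U$ is $e^{-D}$-optimal.

\begin{lemma}\label{compact}
Fix $\sigma\le\sigma_0$. For any sequence of 1-optimal $u$ with $P\to\infty$, a subsequence of $v=u(R\,\cdot)/A$ converges in $H^1$ to an element of $\mathcal V_\sigma$. For $P\ge P_0(\sigma)$, every 1-optimal $u$ satisfies $H(u)\le CA^2$ and
\begin{equation}\label{apriori}
\Lambda(0)+\int_{B_{4R}}|\pt u|^2\le C\sigma P,\quad\int_{B_{4R}}|\bj|\le\frac{C\sqrt\sigma P}R,\quad|q(u)|\ge\tfrac12q_*\sqrt\sigma P,\quad\ell(T(2R))\le\varepsilon R .
\end{equation}
\end{lemma}

\begin{proof}
A rescaled element of $\mathcal V_\sigma$ belongs to the class \eqref{class}. Dominated convergence in Eq.~\eqref{Hscaled} gives $\limsup H_0/A^2\le2\lambda+\cE|_{\mathcal V_\sigma}$. So $v$ is bounded in $H^1$. Its power outside $B_3$ is at most $1/P$, and Eq.~\eqref{Lambda} gives $\Lambda(3R)\le CDA=o(P)$. A weak limit $v_\infty$ therefore lies in $H^1_0(B_3)$ and meets both constraints.

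By Fatou's lemma, $v_\infty\in\mathcal V_\sigma$ and both terms of Eq.~\eqref{Hscaled} converge. Hence the convergence is strong. Fatou's lemma on $B_2$ also gives
\[
\limsup T(2R)/A^2\le\int_{r>2}|\nabla v_\infty|^2+\kappa|\{v_\infty\ne0\}\setminus B_2| .
\]
The bounds \eqref{apriori} now follow from Lemma~\ref{limit}. For $\Lambda(0)$ we use $|L|\le L^2$ on $B_{3R}$. For the last bound we use Eq.~\eqref{ell} with $t'=A^2$ and take $\sigma_0$ small.
\end{proof}

The next lemma bounds the cost of restoring the power and OAM after the tail has been cut off.

\begin{lemma}\label{restore}
Let $u$ be 1-optimal, and let $\chi$ be a radial Lipschitz cutoff with values in $[0,1]$, equal to one on $B_{2R}$ and zero outside $B_D$. Let $w=\chi u+\psi$, where $\psi\in H^1_0(B_D)$ is even and $\|\psi\|_{H^1}\le1/P$. If $H(w)\le3H(u)$ and $\int_{r>3R}|w|^2\le1/2$, then
\begin{equation}\label{penalty}
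H_0\le H(w)+CR^{-2}\big(\big|\|w\|^2-P\big|+|M(w)-\sigma P|\big).
\end{equation}
\end{lemma}

\begin{proof}
By Eqs.~\eqref{mu} and \eqref{apriori}, $\mu(2R)\le C\varepsilon^2P$, so $P/2\le\|w\|^2\le2P$. Integration by parts in $\theta$ gives
\[
|q(u)-q(\chi u)|\le C\int_{2R<r<4R}|u||\pt u|\le C\varepsilon\sqrt\sigma P .
\]
Hence $|q(w)|\ge q_*\sqrt\sigma P/4$. Also $|M(w)|\le C\sigma P$, and $w$ obeys a bound on $\bj$ as in Eq.~\eqref{apriori}.

Put $\tau=[\sigma\|w\|^2-M(w)]/(2|q(w)|)$, so that $|\tau|\le C\sqrt\sigma$. Multiplication by $e^{i\tau\Theta_w}$ changes $H$ by
\[
2\tau\int\bj\cdot\nabla\Theta_w+\tau^2\int|\nabla\Theta_w|^2|w|^2\le\frac{C|\tau|\sqrt\sigma P}{R^2}\le\frac C{R^2}\big|\sigma\|w\|^2-M(w)\big| .
\]
Next multiply by $t=\sqrt P/\|w\|$. By concavity, $H$ grows by at most the factor $\max(1,t^2)$. This costs at most $CR^{-2}|\|w\|^2-P|$, since $A^2/P=R^{-2}$. By Eq.~\eqref{cross}, the resulting function lies in the class \eqref{class}.
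\end{proof}

We can now control the tail by a hole-filling iteration in the manner of Widman~\cite{Widman}.

\begin{lemma}\label{tail}
There is $c_1\in(0,1]$ such that, for $e^{-c_1D}\le\delta\le1/P$, every $\delta$-optimal $u$ satisfies
\[
\mu(3R)\le\tfrac14,\qquad\|u\|^2_{H^1(r>D/2)}\le C\delta,\qquad\Lambda(D/2)\le CD\delta .
\]
\end{lemma}

\begin{proof}
For $3R\le s\le D$, Eq.~\eqref{Lambda} gives $\Lambda(s)\le CDT(s)+3\delta$. For $2R\le s<3R$ we have $\Lambda(s)\le3R\sqrt{\mu(s)T(s)}+\Lambda(3R)$. With Eqs.~\eqref{mu} and \eqref{apriori}, we obtain in both cases
\[
\mu(s)+\Lambda(s)\le C\varepsilon R^2T(s)+3\delta .
\]

Let $\chi$ fall linearly from 1 to 0 on $[s,s+d]$, where $d=C_1\ell(T(s))$. By Eq.~\eqref{mu}, we can fix $C_1$ so that $2\mu(s)/d^2\le T(s)/8$. Then
\[
H(\chi u)\le H(u)-T(s)+2[T(s)-T(s+d)]+\tfrac18T(s).
\]
The cut changes the power by at most $\mu(s)$ and the OAM by at most $\Lambda(s)$. Whenever Lemma~\ref{restore} applies to $\chi u$, it therefore gives $H_0\le H(\chi u)+C\varepsilon T(s)+C\delta$. Since $H(u)\le H_0+\delta$ and $\varepsilon$ is small, we conclude that
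\begin{equation}\label{iterate}
T(s+d)\le\tfrac58T(s)+C\delta .
\end{equation}

Lemma~\ref{restore} applies as long as $s+d\le3R$. We iterate from $s=2R$. While $T\ge1$, each step multiplies $T$ by at most $3/4$. By Eqs.~\eqref{ell} and \eqref{apriori}, these steps have total length at most $C\varepsilon R<R/2$. All later steps have length at most $C_1\ell(1)$, so the number of them before $3R$ is at least of order $R$. Thus $T(3R)\to0$ as $P\to\infty$, and $\mu(3R)\le1/4$.

With this bound, Lemma~\ref{restore} applies for all $s+d\le D$. Continuing the iteration gives $T(D/2)\le C\delta+e^{-c_1D}$, which proves the remaining claims.
\end{proof}

In particular, the inequality constraint in \eqref{class} is inactive at $U$. The two equality constraints are independent by Eq.~\eqref{cross}. Hence
\begin{equation}\label{EL}
\cH(U)=\nu U+\omega LU\quad\text{in }B_D
\end{equation}
with real multipliers. Testing with $i\Theta_UU$ and with $U$ gives $\omega=\Omega(U)$ and $\nu=\mathcal N(U)$, where
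\[
\mathcal N(w)=\frac1{\|w\|^2}\Big[H(w)+\int\big(|w|^2F'(|w|^2)-F(|w|^2)\big)-\Omega(w)M(w)\Big].
\]
The region $r>3R$ contributes at most $D^2=o(PR^2)$ to the second moments of $U$. Part (ii) of the theorem therefore follows from Lemmas~\ref{limit} and \ref{compact}.

\subsection{Propagation}

We prove part (i) with $c=c_1\varepsilon$. The sign $\lesssim$ denotes an inequality up to a fixed power of $P$. These powers are absorbed by taking $C$ large in the condition $\delta\le P^{-C}$. By Lemma~\ref{tail} applied to $U$, the input is $\delta$-optimal.

\emph{Step 1: $u(z)$ is $3\delta$-optimal for $|z|\le\delta^{-1/4}$.} The power, $M$ and $H$ are conserved, so only $\cK$ and $\mu(3R)$ need attention. Consider an interval containing $z=0$ on which $u$ is $3\delta$-optimal. Lemma~\ref{tail} holds there.

Write Eq.~\eqref{nls} as $iu_z+(\Delta-1)u=-N(u)$, with $N(u)=f(|u|^2)u$. Then $|N|\le|u|$, and the derivative of $N$ is bounded by $C|u|^2$. On a circle, $\langle w,|L|w\rangle$ is a constant multiple of
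\[
\iint\frac{|w(\theta)-w(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta\,d\theta' .
\]
We use this formula and $K\le|L|$ for $r>D$, and Eq.~\eqref{bessel} for $r<D$, to get
\[
\|K^{1/2}N(u)\|\le e^{-D}+C\|u\|^2_{L^\infty(r>D)}\Lambda(D)^{1/2}.
\]

Let $\chi$ be a smooth radial cutoff falling from 1 to 0 on $[D/2,D]$, and let $w=(1-\chi)u$. Then $\|w\|_{L^4}\le C\sqrt\delta$. The Strichartz estimate $\|e^{iz\Delta}g\|_{L^4(\mathbb R^3)}\le C\|g\|$~\cite{Cazenave} and Duhamel's formula bound $u$ in $L^4_zW^{1,4}$ by $C\sqrt P$ on each unit interval. Since $\|w\|_\infty^2\le C\|w\|_{L^4}\|\nabla w\|_{L^4}$, the integral of $\|w\|_\infty^2$ over a unit interval is at most $C\sqrt{P\delta}$.

Because $K$ commutes with the linear evolution, Duhamel's formula now gives
\[
\cK(u(z))^{1/2}\le\sqrt\delta+C(1+|z|)\big(e^{-D}+\sqrt{PD}\,\delta\big)\le\sqrt{2\delta}\qquad(|z|\le\delta^{-1/4}).
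\]
Together with $\mu(3R)\le1/4$, this strictly improves both assumptions. The claim follows by continuity.

\emph{Step 2: the core nearly solves Eq.~\eqref{EL} at every such $z$.} Put $u_1=\chi u$. By Lemma~\ref{tail},
\begin{equation}\label{core}
\|u-u_1\|_{H^1}+\|i\partial_zu_1-\cH(u_1)\|\lesssim\sqrt\delta .
\end{equation}
The power, OAM and Hamiltonian of $u_1$ differ from $P$, $\sigma P$ and $H_0$ by $\lesssim\delta$. Here the lower bound on $H(u_1)$ comes from Eq.~\eqref{penalty}.

Let $\psi\in H^1_0(B_D)$ be even, of unit $H^1$ norm, and tangent to the constraints: $\mathrm{Re}\langle u_1,\psi\rangle=\mathrm{Re}\langle Lu_1,\psi\rangle=0$. Then $u_1\pm\sqrt\delta\,\psi$ still violates the constraints by only $\lesssim\delta$. Concavity of $F$ gives
\[
H(u_1\pm\sqrt\delta\,\psi)\le H(u_1)\pm2\sqrt\delta\,\mathrm{Re}\langle\cH(u_1),\psi\rangle+\delta .
\]
By Eq.~\eqref{penalty}, it follows that $|\mathrm{Re}\langle\cH(u_1),\psi\rangle|\lesssim\sqrt\delta$.

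By Eq.~\eqref{cross} and $|q(u_1)|\ge1$, every even unit vector is a tangent vector plus a real combination of $u_1$ and $i\Theta_{u_1}u_1$, with coefficients $\lesssim1$. The definitions of $\mathcal N$ and $\Omega$ make the residual below vanish on these two directions. Hence
\begin{equation}\label{residual}
\|\cH(u_1)-\mathcal N(u_1)u_1-\Omega(u_1)Lu_1\|_{H^{-1}(B_D)}\lesssim\sqrt\delta .
\end{equation}

\emph{Step 3: the rotation is rigid and uniform.} Define
\[
\gamma(z)=\int_0^z\mathcal N(u_1)\,dz',\qquad\beta(z)=\int_0^z\Omega(u_1)\,dz',\qquad V(z)=e^{i\gamma+i\beta L}u_1(z).
\]
Equations~\eqref{core} and \eqref{residual} give $\|V_z\|_{H^{-1}(B_D)}\lesssim\sqrt\delta$, while $\|V\|_{H^1_0(B_D)}\lesssim1$. Interpolation yields
\[
\|V(z)-U\|\lesssim\sqrt\delta+(|z|\sqrt\delta)^{1/2}\lesssim\delta^{5/24}\qquad(|z|\le\delta^{-1/12}).
\]

The functionals $\Omega$ and $\mathcal N$ are invariant under rotations and phase shifts. The term $H$ in $\mathcal N$ satisfies $|H(V)-H_0|\lesssim\delta$. All their other ingredients involve at most one derivative. After an integration by parts, these are $L^2$-Lipschitz on bounded subsets of $H^1_0(B_D)$, with constants $\lesssim1$. Therefore
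\[
|\beta'-\omega|+|\gamma'-\nu|\lesssim\delta^{5/24},\qquad|\beta-\omega z|+|\gamma-\nu z|\lesssim\delta^{1/8}.
\]
Since $\|U\|+\|LU\|\lesssim1$, the left side of Eq.~\eqref{main} is $\lesssim\delta^{1/8}$, and hence at most $\delta^{1/12}$. This completes the proof of the theorem.\hfill$\square$

\section{Rotation mode}

We return to the laboratory frame with the input $u(0)=U$ and $\delta=e^{-cR^2}$, taking the major axis of $U$ along $X$. The coefficients $\alpha_{1,2}$ range over any fixed compact subset of $(0,\infty)$. Below, $\simeq$ means equality up to $O(e^{-c'R^2})$ for all $|z|\le e^{c'R^2}$, with some $c'>0$.

By Eq.~\eqref{main}, the intensity is periodic to this accuracy, with period $\pi/\omega$. For $f=I/(1+I)$ and in the limit of Eq.~\eqref{asym},
\begin{equation}\label{period}
\omega\sim\omega_*\sqrt{\frac{\pi\ln P}{2\lambda P}} .
\end{equation}
The Gaussian equations of Refs.~\cite{Desyatnikov,Source} contain the dilogarithm $\mathrm{Li}_2(-I)\sim-\frac12\ln^2I$. At fixed ellipticity they give widths of order $(P/\ln^2P)^{1/4}$, and so $\omega$ of order $P^{-1/2}\ln P$. This exceeds Eq.~\eqref{period} by a factor of order $\sqrt{\ln P}$.

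The radiation does not disturb the second moments. The continuity equation and Lemma~\ref{tail} give
\[
\Big|\frac d{dz}\|(r-D)_+u\|\Big|\le2\|\nabla u\|_{L^2(r>D)}\le C\sqrt\delta .
\]
So the difference in Eq.~\eqref{main} remains exponentially small after multiplication by $r$. Hence the second moments, the first moments of $\bj$, and with them the $z$ derivatives of the second moments, are those of the rigidly rotating profile up to $\simeq$.

Let $\rho_M=\alpha_1/\alpha_2$, $E_M=(\rho_M^2-1)/(\rho_M^2+1)$ and $W_0=\alpha_1\alpha_2(\alpha_1^2+\alpha_2^2)W/2$. Substituting $x=\alpha_1X$ and $y=\alpha_2Y$, we find
\begin{align}
\int(x^2+y^2)|\varphi|^2dx\,dy&\simeq W_0\,(1+EE_M\cos2\omega z),\label{width}\\
\int(x+iy)^2|\varphi|^2dx\,dy&\simeq W_0\Big(E_M+E\cos2\omega z+iE\sqrt{1-E_M^2}\,\sin2\omega z\Big).\label{axis}
\end{align}
Equation~\eqref{width} shows that the beam breathes when $\alpha_1\ne\alpha_2$. The inclination $\vartheta$ of its major axis is half the argument of the moment \eqref{axis}. We stay off the threshold by assuming $|E-|E_M||\ge1/P$. Then
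\begin{equation}\label{velocity}
\frac{d\vartheta}{dz}\simeq\omega\,\frac{E\sqrt{1-E_M^2}\,(E+E_M\cos2\omega z)}{(1+EE_M\cos2\omega z)^2-(1-E^2)(1-E_M^2)},
\end{equation}
where the denominator is at least $(E-|E_M|)^2$. The angular velocity keeps its sign exactly when $|E_M|<E$, that is, when
\begin{equation}\label{criterion}
1/\rho<\rho_M<\rho .
\end{equation}
In this mode the axis advances by $\pi$ in each period. Condition \eqref{criterion} is the one found for Gaussian beams in Ref.~\cite{Source}. It now holds for solutions of Eq.~\eqref{lab}, with $\rho$ the rms axis ratio of $U$. By Eq.~\eqref{asym}, $\rho-1\approx1.18\sqrt\sigma$.

The OAM in the laboratory frame is $M_{\rm lab}=\int(\alpha_1^2Xj_Y-\alpha_2^2Yj_X)\,dX\,dY$. The continuity equation gives
\[
2\int(Xj_Y+Yj_X)=\frac d{dz}\int XY|u|^2\simeq\omega WE\cos2\omega z ,
\]
and therefore
\begin{equation}\label{OAM}
M_{\rm lab}\simeq\frac{\alpha_1^2+\alpha_2^2}2\,\sigma P\Big(1+\frac{E_M}{\Gamma E}\cos2\omega z\Big),\qquad\Gamma=\frac{2\sigma P}{\omega WE^2}.
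\end{equation}
The Gaussian ansatz has $\Gamma=1$. This is why Ref.~\cite{Source} finds a breather without initial OAM at the edge of the range \eqref{criterion}. For our solutions, Eq.~\eqref{asym} shows that $\Gamma$ tends to $\Gamma_*$, which exceeds one by Eq.~\eqref{Gamma}. After decreasing $\sigma_0$, we thus have $\Gamma>1$, and $M_{\rm lab}$ is strictly positive throughout the rotation mode, including its edge.

\section{Pendulum-like libration mode}

When $|E_M|>E$, the curve \eqref{axis} no longer encloses the origin. The major axis then swings about the direction of stronger diffraction. By Eq.~\eqref{velocity}, it turns back when $\cos2\omega z\simeq-E/E_M$. Inserting this value into Eq.~\eqref{axis}, we obtain the amplitude $\vartheta_c$ of the swing:
\begin{equation}\label{critical}
\sin2\vartheta_c\simeq\frac{E\sqrt{1-E_M^2}}{|E_M|\sqrt{1-E^2}}=\frac{\rho-\rho^{-1}}{|\rho_M-\rho_M^{-1}|}.
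\end{equation}
The amplitude tends to $45^\circ$ at the threshold and decreases as the anisotropy grows. This computation uses only the rigid rotation in the $XY$ plane, so it applies to the Gaussian ansatz as well. It shows that, in the formula for the critical angle printed in Ref.~\cite{Source}, the first term $\rho^2$ under the square root should be $\rho^2/\rho_M^2$.

Since $\Gamma>1$, Eqs.~\eqref{velocity} and \eqref{OAM} have different thresholds. If $|E_M|$ is at least $1/P$ away from both, there are three regimes:
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}l}
\hline
anisotropy & major axis & OAM\\
\hline
$|E_M|<E$ & rotates & keeps its sign\\
$E<|E_M|<\Gamma E$ & librates & keeps its sign\\
$|E_M|>\Gamma E$ & librates & changes sign in each period\\
\hline
\end{tabular}
\end{center}
In the middle regime the spot turns against its own OAM during part of every period. This regime is narrow, with a relative width close to $\Gamma_*-1\approx0.008$, and it is absent from the Gaussian description.

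The constants $\omega_*$, $q_*$, $W_*$ and $\Gamma_*$ do not depend on $F$. All responses satisfying Eq.~\eqref{F} therefore have the same limiting thresholds, and the saturation law enters only through the scales \eqref{scale}.

\section{Conclusion}

We have proved that the saturable NLSE with linear anisotropy has spiraling elliptic breathers that persist, with exponentially small error, for exponentially many periods. For isotropic diffraction the theorem gives the same lifetime for spiraling elliptic solitons. The breathers rotate or librate according to Eq.~\eqref{criterion}, with the frequency \eqref{period} and the libration amplitude \eqref{critical}. The reversal of their OAM sets in at a strictly larger anisotropy than the libration does.

The result requires high power, a small fixed OAM per unit power, and even perturbations. The constants $\sigma_0$ and $P_0$ have not been evaluated, so we do not claim to cover the example $\rho=2$ of Ref.~\cite{Source}. The theorem gives a lower bound on the lifetime, and it leaves open whether exactly periodic breathers exist.

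\end{document}
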